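\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}

\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Polytopal model sets can be recognised from their diffraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

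\begin{abstract}
We show that a repetitive Delone set in $\RR^d$ is a Euclidean model set with polytopal windows if and only if its diffraction is concentrated on the Fourier module of the cut-and-project scheme and its Bragg intensities obey two decay conditions. No phase information is used, and neither the Meyer property nor finite local complexity is assumed. The required rate of decay is the fastest possible. It follows that, among repetitive sets, polytopal model sets are closed under homometry. We also show that a polytopal window has only finitely many homometric partners. Regular model sets admit no such characterisation: we construct a repetitive Meyer set which has the diffraction of a regular model set, but which is not a regular model set, not even up to density zero.
\end{abstract}

\maketitle

\section{Motivation}

A \emph{Euclidean cut-and-project scheme} $(\RR^d,\RR^m,\cL)$, where $m\ge1$, is given by a lattice $\cL\subseteq\RR^d\times\RR^m$ whose projection to $\RR^d$ is injective and whose projection to $\RR^m$ has dense range. We write $\cL=\{(x,x^\star):x\in L\}$, and a \emph{window} $W\subseteq\RR^m$ selects the point set $\Lambda_W=\{x\in L:x^\star\in W\}$. This is a \emph{regular model set} if $W$ is bounded, has interior points and has a boundary of measure zero. The same definitions are made with a locally compact abelian group in place of $\RR^m$. A set between $\Lambda_{W^\circ}$ and $\Lambda_{\overline W}$ is an \emph{inter model set}, and a relatively dense subset of a model set is a \emph{Meyer set}. See \cite{TAO} for background.

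Regular model sets serve as models for quasicrystals because they have pure point diffraction. In structure determination one argues in the opposite direction. One measures Bragg intensities, indexes them by a lattice, and then looks for a model set, usually with polytopal windows. We will study the question whether the intensities can force the structure to be such a model set.

\smallskip

The conjecture that every strictly ergodic Meyer set with pure point diffraction is a model set is recorded in \cite{BMRS}. For primitive substitution Delone sets, Lee \cite{Lee} proved that pure point spectrum leads to an inter model set, and Richard and Strungaru \cite{RS} showed that inter model sets in $\RR^d$ are model sets. In general, pure point diffraction is too weak: Kellendonk and Sadun \cite{KS} found a pure point diffractive Meyer set with discontinuous eigenfunctions, which therefore is not a regular model set. Regular model sets have been characterised by their dynamics \cite{BLM} and by a type of almost periodicity \cite{LRS}. Both results assume the Meyer property, and their conditions concern the point set itself and not just its intensities. The construction of Baake and Moody \cite{BM} starts from diffraction data. It yields a cut-and-project scheme, but no window for the given point set. Theorem~\ref{thm:counter} below explains this state of affairs: \emph{no} condition on the diffraction measure singles out the regular model sets among the repetitive Meyer sets.

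\smallskip

For polytopal windows the answer is different. For illustration consider the Fibonacci model set. Its window is an interval, and hence the Bragg peak at $k$ has intensity $O(|k^\star|^{-2})$, where $k^\star$ is the internal coordinate of $k$. The peaks with $|k^\star|\ge R$ thus carry a total intensity $O(R^{-1})$ per unit length. For the Ammann--Beenker vertex set, the edges of the octagonal window produce streaks of strong peaks along four lines in the $k^\star$-plane. Away from the streaks only the vertices of the octagon contribute, and the peaks at distance at least $R$ from these lines carry a total intensity $O(R^{-2})$ per unit area. For a polytope in $\RR^m$ the corresponding rate is $R^{-m}$. We show in Theorem~\ref{thm:main} that this law, together with a tightness condition, characterises polytopal model sets among all repetitive Delone sets.

\smallskip

Our question is related to homometry. Baake and Grimm \cite{BG} observed that windows with the same \emph{covariogram} $g_W(u)=|W\cap(W+u)|$ give model sets with the same diffraction, and they exhibited two different polyominoes with this property. Convex polytopes in $\RR^3$ are determined by their covariogram among convex bodies, up to translation and reflection \cite{Bi}. Among arbitrary measurable sets, the covariogram detects finite perimeter \cite{Ga}, and for $m=1$ it therefore detects finite unions of intervals. We will see that it detects finite unions of polytopes in every dimension, and that it determines them up to translation and finitely many alternatives.

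\section{Setting and main results}\label{sec:main}

Fix a Euclidean cut-and-project scheme $(\RR^d,\RR^m,\cL)$. As $L^\star$ is dense, the dual lattice of $\cL$ projects injectively to $\RR^d$. We write it as $\{(k,k^\star):k\in F\}$ and call $F$ the \emph{Fourier module}. Lebesgue measure is denoted by $|\cdot|$, and $\widehat f(\xi)=\int f(y)e^{-2\pi \mathrm i\xi\cdot y}\dd y$.

The \emph{hull} $\XX(\Lambda)$ of a Delone set $\Lambda\subseteq\RR^d$ is the vague closure of its translation orbit. We call $\Lambda$ \emph{repetitive} if its hull is minimal. For sets of finite local complexity this is the usual notion. An \emph{autocorrelation} of $\Lambda$ is a vague limit
\[
\gamma=\lim_{n\to\infty}\frac1{|A_n|}\sum_{x,x'\in\Lambda\cap A_n}\delta_{x-x'}
\]
along some van Hove sequence $(A_n)$. The \emph{diffraction} $\widehat\gamma$ is a positive translation bounded measure. Two sets are \emph{homometric} if they share an autocorrelation. An inter model set with regular window $W$ has, along any van Hove sequence,
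\begin{equation}\label{eq:diff}
\gamma=\dens(\cL)\sum_{x\in L}g_W(x^\star)\,\delta_x \ ,\qquad
\widehat\gamma=\dens(\cL)^2\sum_{k\in F}\bigl|\widehat{1_W}(k^\star)\bigr|^2\,\delta_k \ ,
\end{equation}
see \cite{Sch,TAO}.

\begin{defi}\label{def:poly}
A \emph{polytopal window} is a non-empty finite union of $m$-dimensional compact convex polytopes in $\RR^m$. A \emph{polytopal model set} in $(\RR^d,\RR^m,\cL)$ is a set
\[
\Lambda=\bigcup_{j=1}^n(s_j+\Gamma_j) \ ,\qquad \Lambda_{W_j^\circ}\subseteq\Gamma_j\subseteq\Lambda_{W_j} \ ,
\]
where $W_1,\dots,W_n$ are polytopal windows and $s_1,\dots,s_n\in\RR^d$ are distinct modulo $L$.
\end{defi}

\begin{remark}
Several translates are needed for the vertex set of a rhombic Penrose tiling, and inter model sets are needed for the class to be closed under passing to the hull. By \cite[Thm.~2.2 and Thm.~2.9]{RS}, a polytopal model set is a regular model set in some modified cut-and-project scheme.
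\end{remark}

Given a diffraction measure $\widehat\gamma$, write $I(k)=\widehat\gamma(\{k\})$. For a non-empty set $Z\subseteq\RR^m$ and $R\ge0$ we consider the \emph{tail intensity}
\[
T_Z(R)=\sup_{k_0\in\RR^d}\ \sum\bigl\{I(k):k\in F,\ |k-k_0|\le1,\ \dist(k^\star,Z)\ge R\bigr\} \ ,
\]
which is a bounded function of $R$. We abbreviate $T_0=T_{\{0\}}$. The following conditions involve nothing but the diffraction measure.
\begin{itemize}
\item[(D0)] $\widehat\gamma=\sum_{k\in F}I(k)\,\delta_k$.
\item[(D1)] $T_0(R)\to0$ as $R\to\infty$.
\item[(D2)] $T_Z(R)=O(R^{-m})$ for some finite union $Z$ of linear hyperplanes in $\RR^m$.
\end{itemize}
For $m=1$ we have $Z=\{0\}$, and (D2) implies (D1). We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\Lambda\subseteq\RR^d$ be a repetitive Delone set, and let $\gamma$ be an autocorrelation of $\Lambda$. Then the following are equivalent.
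\begin{itemize}
\item[(i)] $\Lambda$ is a polytopal model set in $(\RR^d,\RR^m,\cL)$.
\item[(ii)] The diffraction $\widehat\gamma$ satisfies {\rm(D0)}, {\rm(D1)} and {\rm(D2)}.
\end{itemize}
\end{theorem}

The implication from (ii) to (i) rests on the following statement, which does not need repetitivity. Both results are proved in Section~\ref{sec:windows}.

\begin{prop}\label{prop:hull}
Let $\Lambda\subseteq\RR^d$ be a Delone set whose diffraction satisfies {\rm(D0)} and {\rm(D1)}.
\begin{itemize}
\item[(a)] If {\rm(D2)} holds, then $\XX(\Lambda)$ contains a polytopal model set.
\item[(b)] There is no finite union $Z$ of linear hyperplanes such that $T_Z(R)=o(R^{-m})$.
\end{itemize}
\end{prop}

\begin{remark}
By (b), the rate in (D2) is the fastest possible, and we will see in Remark~\ref{rem:sharp} that no slower rate suffices. Condition (D1) cannot be omitted. Indeed, let $d=1$, $m=2$ and $0\ne k\in F$. The lattice $k^{-1}\ZZ$ satisfies (D0), and $T_Z(R)=0$ for all $R>0$ if $Z$ is a line containing $k^\star$. By Theorem~\ref{thm:main} and (b), it is not a polytopal model set in this scheme.
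\end{remark}

Conditions (D0)--(D2) pass from a measure to any measure that is dominated by a multiple of it. This gives the following consequence.

\begin{cor}\label{cor:dom}
Let $\Lambda$ be a polytopal model set, and let $\Gamma$ be a repetitive Delone set such that $\widehat{\gamma_\Gamma}\le C\,\widehat{\gamma_\Lambda}$ for some constant $C$. Then $\Gamma$ is a polytopal model set in the same cut-and-project scheme. In particular this holds if $\Gamma$ is homometric to $\Lambda$. \qed
\end{cor}

For a single window, the inverse problem has only finitely many solutions. This is shown in Section~\ref{sec:finite}.

\begin{theorem}\label{thm:finite}
For every polytopal window $W$ there are finitely many polytopal windows $W_1,\dots,W_n$ such that the following hold.
\begin{itemize}
\item[(a)] Every Borel set with covariogram $g_W$ is, up to a null set, a translate of some $W_i$.
\item[(b)] Every repetitive Delone set homometric to $\Lambda_W$ is a translate of an inter model set whose window is a translate of some $W_i$.
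\end{itemize}
\end{theorem}

One may ask whether weaker decay conditions characterise regular model sets. The answer is negative, already in the cut-and-project scheme of the Fibonacci model set. The construction is given in Section~\ref{sec:counter}.

\begin{theorem}\label{thm:counter}
In every cut-and-project scheme $(\RR^d,\RR,\cL)$ there are a regular model set $\Lambda$ and a repetitive Meyer set $\Gamma\subseteq L$ such that the following hold, with averages taken along centred cubes.
\begin{itemize}
\item[(a)] $\Lambda$ and $\Gamma$ have the same autocorrelation, and hence the same pure point diffraction.
\item[(b)] $\Gamma$ does not agree up to density zero with a regular model set from any cut-and-project scheme, Euclidean or not.
\end{itemize}
\end{theorem}

\begin{remark}
We do not claim that the hull of $\Gamma$ is uniquely ergodic, and we leave open whether this can be achieved. Note also that Theorem~\ref{thm:main} concerns Euclidean internal space. It does not cover internal spaces with a torus factor.
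\end{remark}

\section{Iterated differences of windows}\label{sec:diff}

Fix unit vectors $v_1,\dots,v_l$ that span $\RR^m$, where repetitions are allowed. Let $\cE$ be the finite set of subspaces spanned by subfamilies of the $v_i$, including $\{0\}$ and $\RR^m$. Define
\[
\Delta_i^{s}f(y)=f(y+sv_i)-f(y) \ ,\qquad
\Delta^t=\Delta_1^{t_1}\cdots\Delta_l^{t_l} \ ,\qquad
D=\partial_{v_1}\cdots\partial_{v_l} \ .
\]
Given $\eps>0$, the symbol $\EE$ denotes the average over $t\in[-\eps,\eps]^l$. For a Borel set $W$ of finite measure put
\[
Q_\eps(W)=\eps^{-m}\,\EE\,\|\Delta^t1_W\|_2^2 \ ,\qquad Q(W)=\liminf_{\eps\to0}Q_\eps(W) \ .
\]
We will show that polytopal windows are characterised by finiteness of $Q(W)$. We start with the easy direction.

\begin{lemma}\label{lem:poly}
Let $W$ be a polytopal window. Then the $v_i$ can be chosen such that $\sup_\eps Q_\eps(W)<\infty$. With $Z=\bigcup_iv_i^\perp$ we then have
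\[
\int_{\dist(\xi,Z)\ge R}\bigl|\widehat{1_W}(\xi)\bigr|^2\dd\xi=O(R^{-m}) \ .
\]
\end{lemma}

\begin{proof}
Up to a null set, $W$ is a disjoint union of simplices. Let the $v_i$ be the directions of all their edges. A simplex is the intersection of half-spaces $H_0,\dots,H_m$ that cover $\RR^m$. Expanding $\prod_j(1-1_{H_j})=0$ writes its indicator function as a signed sum of indicator functions of intersections of at most $m$ of the $H_j$. An intersection of fewer than $m$ half-spaces is invariant along some edge and is thus annihilated by $\Delta^t$. An intersection of $m$ half-spaces is a cone spanned by $m$ edges. The differences along these edges turn it, up to sign, into a parallelepiped of volume at most $\eps^m$. Each remaining difference at most doubles the $L^2$-norm. This proves the first claim.

If $\dist(\xi,Z)\ge1/\eps$, then $|v_i\cdot\xi|\ge 1/\eps$ for all $i$, and hence $\EE\prod_i|e^{2\pi\mathrm i t_iv_i\cdot\xi}-1|^2\ge1$. The second claim now follows from Plancherel's theorem with $\eps=1/R$.
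\end{proof}

For the converse we have to pass from differences of size $\eps$ to differences of size one. Telescoping would lose a factor $\eps^{-l}$, whereas we can only afford $\eps^{-m}$. The following lemma replaces the telescoping sum by a supremum. We write $1[\,\cdot\,]$ for the indicator of a statement.

\begin{lemma}\label{lem:line}
Let $g:\RR\to\RR$ be a Borel function and let $0<\eps\le a$. Define
$b(s)=\frac1{2\eps}|\{t\in[-\eps,\eps]:g(s+t)\ne g(s)\}|$. Then
\[
1[g(a)\ne g(0)]\le4\Bigl(b(0)+b(a)+\sup_J\frac2\eps\int_Jb(s)\dd s\Bigr) \ ,
\]
where $J$ ranges over the subintervals of $[0,a]$ of length $\eps/2$.
\end{lemma}

\begin{proof}
Call $s$ good if $b(s)<1/4$. Let $s,s'$ be good points at distance at most $\eps$. Their $\eps$-neighbourhoods overlap in length at least $\eps$. Within the overlap, each of the sets $\{g\ne g(s)\}$ and $\{g\ne g(s')\}$ has measure less than $\eps/2$. Hence $g(s)=g(s')$. Assume now that the right hand side is less than one. Then $0$ and $a$ are good, and every $J$ contains a good point. Thus $0$ and $a$ are joined by a chain of good points with steps at most $\eps$, which gives $g(a)=g(0)$.
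\end{proof}

\begin{prop}\label{prop:gap}
There is a constant $c>0$, depending only on $v_1,\dots,v_l$, with the following property. Let $f:\RR^m\to\RR$ be a bounded Borel function and let $U\subseteq\RR^m$ be open. Assume that
\begin{equation}\label{eq:small}
\EE\,\bigl|\{y\in U:\Delta^tf(y)\ne0\}\bigr|\le c\,\eps^m
\end{equation}
holds for arbitrarily small $\eps>0$. Then the distribution $Df$ vanishes on $U$.
\end{prop}

\begin{proof}
Let $\delta$ be the smallest positive value of $\dist(v_i,E)$, where $1\le i\le l$ and $E\in\cE$. Put $C=12+8/\delta$ and $c=1/(2C^l)$. Fix $a=(a_1,\dots,a_l)$ with positive entries, and define open sets by $U_0=U$ and $U_i=\{y:y+[0,a_i]v_i\subseteq U_{i-1}\}$. Take $\eps\le\min_ia_i$ satisfying \eqref{eq:small}, and consider the functions
\[
f_i=\Delta_1^{a_1}\cdots\Delta_i^{a_i}\Delta_{i+1}^{t_{i+1}}\cdots\Delta_l^{t_l}f \ ,\qquad 0\le i\le l \ .
\]
For $E\in\cE$ and an $E$-invariant Borel function $\beta:\RR^m\to[0,\infty]$ define
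\[
\|\beta\|_E=\eps^{-\dim E^\perp}\int_{E^\perp}\beta \ .
\]
For $E=\RR^m$ this is the constant value of $\beta$.

\smallskip

\noindent{\it Step 1: We construct non-negative Borel functions $\beta_{i,E}$ of $(t_{i+1},\dots,t_l,y)$, which are $E$-invariant in $y$, such that}
\begin{equation}\label{eq:ind}
1[f_i(y)\ne0]\le\sum_{E\in\cE}\beta_{i,E}(y)\quad\text{for }y\in U_i \ ,\qquad
\sum_{E\in\cE}\EE\,\|\beta_{i,E}\|_E\le C^ic \ .
\end{equation}
For $i=0$ take $\beta_{0,\{0\}}=1_U\cdot1[f_0\ne0]$, and let all other functions vanish. Assume that the $\beta_{i-1,E}$ have been constructed, and let $\alpha_E$ be the average of $\beta_{i-1,E}$ over $t_i$. Fix $t_{i+1},\dots,t_l$ and $y\in U_i$. As difference operators commute, we have $f_{i-1}=\Delta_i^{t_i}h$ and $f_i=\Delta_i^{a_i}h$ for a function $h$ that does not depend on $t_i$. Apply Lemma~\ref{lem:line} to $g(s)=h(y+sv_i)$. For $s\in[0,a_i]$ we have $y+sv_i\in U_{i-1}$ and hence $b(s)\le\sum_E\alpha_E(y+sv_i)$. If $v_i\in E$, then $\alpha_E(y+sv_i)$ does not depend on $s$. We thus obtain
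\[
1[f_i(y)\ne0]\le4\sum_E\bigl(\alpha_E(y)+\alpha_E(y+a_iv_i)\bigr)+4\sum_{E\ni v_i}\alpha_E(y)+\sum_{E\not\ni v_i}\frac8\eps\int_\RR\alpha_E(y+sv_i)\dd s \ .
\]
The terms belonging to $E$ in the first two sums are $E$-invariant, and their total norm is at most $12\|\alpha_E\|_E$. The term belonging to $E$ in the last sum is invariant under $E'=E+\RR v_i\in\cE$. By Fubini's theorem, its norm $\|\cdot\|_{E'}$ equals $8\|\alpha_E\|_E/\dist(v_i,E)$. Collecting terms according to these subspaces defines the functions $\beta_{i,E}$, and \eqref{eq:ind} follows.

\smallskip

\noindent{\it Step 2: We show $Df=0$ on $U$.} Note that $N=\{y\in U_l:\Delta^af(y)\ne0\}$ does not depend on $\eps$. Let $B\subseteq U_l$ be a ball, and integrate \eqref{eq:ind} for $i=l$ over $B$. The subspace $E=\RR^m$ contributes at most $C^lc\,|B|=|B|/2$. Every other subspace has $\dim E^\perp\ge1$ and contributes $O(\eps)$. Letting $\eps\to0$ gives $|N\cap B|\le|B|/2$. By the Lebesgue density theorem, $N$ is a null set.

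Any test function on $U$ is supported in $U_l$ once $a$ is small. As $(a_1\cdots a_l)^{-1}\Delta^af\to Df$ in the sense of distributions for $a\to0$, the claim follows.
\end{proof}

The next result shows that $Q(W)$ bounds the number of vertices of $W$. For sets that are already known to be polyhedra, a related notion of vertex is studied in \cite{ABR}.

\begin{theorem}\label{thm:window}
Let $W\subseteq\RR^m$ be a Borel set such that $0<|W|<\infty$ and $Q(W)<\infty$. Then $Y=\supp(D1_W)$ satisfies
\[
1\le\#Y\le Q(W)/c \ .
\]
Up to a null set, $W$ is a union of bounded cells of the arrangement formed by the hyperplanes $y+E$, where $y\in Y$ and where $E\in\cE$ has dimension $m-1$. In particular, $W$ agrees with a polytopal window up to a null set.
\end{theorem}

\begin{proof}
Surround $n$ distinct points of $Y$ by disjoint open balls. By Proposition~\ref{prop:gap}, inequality \eqref{eq:small} for $f=1_W$ fails on each ball for all small $\eps$. As $\Delta^t1_W$ is integer-valued, we have $|\{\Delta^t1_W\ne0\}|\le\|\Delta^t1_W\|_2^2$. Hence $nc\le Q(W)$. Thus $Y$ is finite, and $D1_W$ is a finite linear combination of derivatives of the measures $\delta_y$ with $y\in Y$.

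Replacing $v_i$ by $-v_i$ affects neither $Y$ nor $\cE$. We may thus assume that all $v_i$ lie in an open half-space whose boundary contains the origin. For $r>0$ we have
\[
\Delta^{(r,\dots,r)}1_W=\int_{[0,r]^l}(D1_W)\Bigl(\,\cdot+\sum_it_iv_i\Bigr)\dd t \ .
\]
Let $r\to\infty$. Since $|W|<\infty$, and since no non-empty subsum of the $v_i$ vanishes, the left hand side converges to $(-1)^l1_W$ locally in $L^1$. Therefore $(-1)^l1_W=(D1_W)*P$, where $P$ is the image of Lebesgue measure on $[0,\infty)^l$ under $t\mapsto-\sum_it_iv_i$. The measure $P$ is a multivariate truncated power. It is given by a polynomial on each component of the complement of the hyperplanes in $\cE$, see \cite[Ch.~I]{BHR}.

It follows that $Y\ne\varnothing$, and that $1_W$ agrees almost everywhere with a polynomial on each open cell of the arrangement. This polynomial is the constant $0$ or $1$. An open convex set of finite measure is bounded, which completes the proof.
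\end{proof}

\section{Windows from diffraction}\label{sec:windows}

We first compare sums over the Fourier module with integrals, by the usual Plancherel--P\'olya argument.

\begin{lemma}\label{lem:pp}
Let $W\subseteq\RR^m$ be a bounded Borel set. There is a constant $C$ such that the intensities $I(k)=|\widehat{1_W}(k^\star)|^2$ satisfy
\[
T_Z(R)\le C\int_{\dist(\xi,Z)\ge R/2}\bigl|\widehat{1_W}(\xi)\bigr|^2\dd\xi+CR^{-m}
\]
for all non-empty $Z\subseteq\RR^m$ and all $R>0$.
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(\RR^m)$ such that $\psi=1$ on $W$. Then $\widehat{1_W}=\widehat{1_W}*\widehat\psi$, and the Cauchy--Schwarz inequality gives $|\widehat{1_W}|^2\le\|\widehat\psi\|_1\,|\widehat{1_W}|^2*|\widehat\psi|$. The number of $k\in F$ with $|k-k_0|\le1$ and with $k^\star$ in a given unit ball is uniformly bounded. Consider the sum of $|\widehat\psi(k^\star-\xi)|$ over the $k$ that occur in the definition of $T_Z(R)$. By rapid decay of $\widehat\psi$, this sum is bounded uniformly in $k_0$ and $\xi$, and it is $O(R^{-m})$ if $\dist(\xi,Z)<R/2$. Integration against $|\widehat{1_W}(\xi)|^2$ yields the claim.
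\end{proof}

\begin{remark}\label{rem:sharp}
Let $W$ be the closure of a union of disjoint axis-parallel cubes that accumulate at a single point, with side lengths $r_{j+1}\le r_j/2$. Let $Z$ be the union of the coordinate hyperplanes. The Fourier transform of the $j$th cube has $L^2$-norm at most $\min(r_j,1/R)^{m/2}$ on $\{\dist(\cdot,Z)\ge R\}$. By Lemma~\ref{lem:pp}, the regular model set $\Lambda_W$ satisfies (D0), (D1) and $T_Z(R)=O(n(R)^2R^{-m})$, where $n(R)=\#\{j:r_j\ge1/R\}$. It is repetitive if $W$ is in generic position, but it is not polytopal. As $n(R)$ may diverge arbitrarily slowly, (D2) cannot be relaxed by any factor tending to infinity.
\end{remark}

We will use the following facts about diffraction and dynamics, see \cite{BL}. For real $\varphi\in C_c(\RR^d)$ define $N_\varphi$ on $\XX(\Lambda)$ by $N_\varphi(\Gamma)=\sum_{p\in\Gamma}\varphi(p)$. For every invariant probability measure $\mu$ on $\XX(\Lambda)$ there is a unique measure $\widehat{\gamma_\mu}$ such that each $N_\varphi\in L^2(\mu)$ has spectral measure $|\widehat\varphi|^2\,\widehat{\gamma_\mu}$. If $\widehat{\gamma_\mu}$ is a pure point measure, then $\mu$ has pure point dynamical spectrum, and the group of eigenvalues is generated by the atoms of $\widehat{\gamma_\mu}$. Finally, let $\gamma$ be an autocorrelation of $\Lambda$ along $(A_n)$. Then every accumulation point $\nu$ of the measures $|A_n|^{-1}\int_{A_n}\delta_{\Lambda-x}\dd x$ is invariant and satisfies $\widehat{\gamma_\nu}=\widehat\gamma$.

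\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Assume (D0), (D1) and (D2). Take $\nu$ as above, and let $\nu=\int\mu\dd\rho(\mu)$ be its ergodic decomposition. Then $\widehat\gamma=\int\widehat{\gamma_\mu}\dd\rho(\mu)$. By (D0), for $\rho$-almost every $\mu$ we have $\widehat{\gamma_\mu}=\sum_{k\in F}I_\mu(k)\delta_k$, and $\int I_\mu(k)\dd\rho(\mu)=I(k)$. We only consider such $\mu$, and we split the proof into steps.

\smallskip

\noindent{\it Step 1: We parametrise $\mu$ by internal space.} The translation action of $\RR^d$ on the torus $\TT=(\RR^d\times\RR^m)/\cL$ is ergodic and has eigenvalue group $F$. The measure $\mu$ is ergodic and has pure point spectrum contained in $F$. By the Halmos--von Neumann theorem, $(\XX(\Lambda),\mu)$ is a measure-theoretic factor of $\TT$. The factor map can be chosen to be Borel and everywhere equivariant on an invariant set of full measure \cite[Prop.~B.5]{Zi}. It thus has the form $(x,y)+\cL\mapsto x+\Gamma(y)$, where $\Gamma(y)\in\XX(\Lambda)$ is defined for $y$ in an $L^\star$-invariant Borel set of full measure. Put $\Gamma(y)=\varnothing$ for all other $y$. For $p\in\RR^d$ define the Borel set
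\[
W_p=\{y\in\RR^m:p\in\Gamma(y)\} \ .
\]
Periodicity under $\cL$ means that
\begin{equation}\label{eq:equiv}
\Gamma(y+x^\star)=\Gamma(y)-x \ ,\qquad W_{p+x}=W_p-x^\star\qquad\text{for all }x\in L \ .
\end{equation}
At this stage, the points of $\Gamma(y)$ may move with $y$, and all $W_p$ may be null sets.

\smallskip

\noindent{\it Step 2: We estimate linear combinations of the sets $\Gamma(y+u)$.} Fix a non-negative $\chi\in C_c(\RR^d\times\RR^m)$ whose $\cL$-translates sum to the constant $\dens(\cL)$. Integration against $\chi$ then computes the mean of a function on $\TT$. For a finitely supported real measure $\tau=\sum_jc_j\delta_{u_j}$ on $\RR^m$ define
\[
M_\mu(\tau)=\int_{\RR^m}\sum_{p\in\RR^d}\chi(-p,y)\Bigl|\sum_jc_j1_{W_p}(y+u_j)\Bigr|^2\dd y \ .
\]
We claim that there is a constant $C$, which depends only on $d$, such that
\begin{equation}\label{eq:key}
\int M_\mu(\tau)\dd\rho(\mu)\le C\sup_{k_0\in\RR^d}\sum_{|k-k_0|\le1}I(k)\,|\widehat\tau(k^\star)|^2 \ .
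\end{equation}
This is a variant of Wiener's lemma. Take a real $\varphi\in C_c^\infty(\RR^d)$ with $\|\varphi\|_2=1$, and put $\varphi_r=r^{-d/2}\varphi(\cdot/r)$. The function $h_r(x,y)=N_{\varphi_r}(x+\Gamma(y))$ on $\TT$ has spectral measure $|\widehat{\varphi_r}|^2\,\widehat{\gamma_\mu}$. Hence its Fourier coefficient at $(k,k^\star)$ has squared modulus $|\widehat{\varphi_r}(k)|^2I_\mu(k)$. Parseval's identity on $\TT$ gives
\begin{equation}\label{eq:parseval}
\iint\chi(x,y)\Bigl|\sum_jc_jh_r(x,y+u_j)\Bigr|^2\dd x\dd y=\sum_{k\in F}r^d\,|\widehat\varphi(rk)|^2\,I_\mu(k)\,|\widehat\tau(k^\star)|^2 \ .
\end{equation}
For fixed $y$, the set $\bigcup_j\Gamma(y+u_j)$ is locally finite. For small $r$, the finitely many functions $\varphi_r(p+\cdot)$ that contribute to the integral over $x$ thus have disjoint supports. As $r\to0$, this integral converges to the integrand of $M_\mu(\tau)$. It is bounded uniformly in $y$ and $r\le1$, since all elements of the hull are uniformly discrete with the same constant. By dominated convergence, both sides of \eqref{eq:parseval} converge to $M_\mu(\tau)<\infty$. In particular, $M_\mu(\tau)$ is jointly measurable in $\mu$ and the $u_j$.

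Now integrate \eqref{eq:parseval} over $\mu$ and partition $\RR^d$ into cubes of diameter one. The suprema of $r^d|\widehat\varphi(r\,\cdot)|^2$ over these cubes have a sum that is bounded for $r\le1$. Thus \eqref{eq:key} follows from Fatou's lemma.

\smallskip

\noindent{\it Step 3: We show that {\rm(D1)} leads to countably many windows of positive measure.} For $\tau=\delta_u-\delta_0$ and any $R>0$, the supremum in \eqref{eq:key} is at most $(2\pi R|u|)^2\,T_0(0)+4T_0(R)$. Hence $\int M_\mu(\delta_u-\delta_0)\dd\rho(\mu)\to0$ as $u\to0$. On the other hand,
\[
M_\mu(\delta_u-\delta_0)\ge\int\sum_{p\in\Gamma(y)}\chi(-p,y)\,1[y+u\notin W_p]\dd y \ .
\]
Thus the average of $M_\mu(\delta_u-\delta_0)$ over $|u|\le1/n$ is, for every $n$, at least
\[
\int\sum_{p\in\Gamma(y),\ |W_p|=0}\chi(-p,y)\dd y \ .
\]
By Fatou's lemma, this integral vanishes for almost every $\mu$. By \eqref{eq:equiv}, the same is then true with any $\cL$-translate of $\chi$. Hence, for almost every $y$, all $p\in\Gamma(y)$ satisfy $|W_p|>0$.

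Consider bounded Borel sets $A\subseteq\RR^d$ and $B\subseteq\RR^m$. For finite $A'\subseteq A$, the sums $\sum_{p\in A'}|W_p\cap B|\le\int_B\#(\Gamma(y)\cap A)\dd y$ are uniformly bounded. Thus $\{p:|W_p|>0\}$ is countable. Let $S$ be a set of representatives of this set modulo $L$. We have shown that
\begin{equation}\label{eq:union}
\Gamma(y)=\bigcup_{s\in S}\bigl(s+\Lambda_{W_s-y}\bigr)\qquad\text{for almost every }y \ .
\end{equation}
In particular $S\ne\varnothing$. In the definition of $M_\mu(\tau)$ we may now write $p=s+x$, where $s\in S$ and $x\in L$. Substituting $y-x^\star$ for $y$ and summing over $x$, we obtain from \eqref{eq:equiv} that
\begin{equation}\label{eq:M}
M_\mu(\tau)=\dens(\cL)\sum_{s\in S}\Bigl\|\sum_jc_j1_{W_s}(\cdot+u_j)\Bigr\|_2^2 \ .
\end{equation}
The choice $\tau=\delta_0$ shows that every $W_s$ has finite measure.

\smallskip

\noindent{\it Step 4: We show that {\rm(D2)} leads to finitely many polytopal windows.} Enlarging $Z$ does not increase $T_Z$. We may thus assume that the unit normals of the hyperplanes in $Z$ span $\RR^m$. Let $v_1,\dots,v_l$ list these normals, each of them $m$ times. For $t\in[-\eps,\eps]^l$ let $\tau_t$ be the convolution of the measures $\delta_{t_iv_i}-\delta_0$. The $m$ factors that belong to the hyperplane nearest to $\xi$ give
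\[
|\widehat{\tau_t}(\xi)|^2\le C'\min\bigl(1,\eps\dist(\xi,Z)\bigr)^{2m} \ .
\]
Insert this into \eqref{eq:key}, average over $t$ and use \eqref{eq:M}. With a constant $C''$ that does not depend on $\eps$, we arrive at
\begin{equation}\label{eq:Q}
\int\sum_{s\in S}Q_\eps(W_s)\dd\rho(\mu)\le C''\eps^m\int_0^{1/\eps}R^{2m-1}\,T_Z(R)\dd R \ .
\end{equation}
Here $S$ and the $W_s$ depend on $\mu$, and the integrand is measurable by \eqref{eq:M}. By (D2), the right hand side is bounded as $\eps\to0$. Fatou's lemma gives $\sum_{s\in S}Q(W_s)<\infty$ for almost every $\mu$. Fix such $\mu$. By Theorem~\ref{thm:window}, we have $Q(W_s)\ge c$ for every $s$, and every $W_s$ agrees with a polytopal window up to a null set. In particular $S$ is finite. For almost every $y$, the countable set $y+L^\star$ avoids these null sets. By \eqref{eq:union}, the set $\Gamma(y)\in\XX(\Lambda)$ is then a polytopal model set. This proves (a).

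If $T_Z(R)=o(R^{-m})$, then the right hand side of \eqref{eq:Q} tends to zero. Hence $\sum_{s\in S}Q(W_s)=0$ for almost every $\mu$. This contradicts $S\ne\varnothing$ and $Q(W_s)\ge c$, which proves (b).
\end{proof}

We complete the section by proving our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Longrightarrow$(ii): Write $\Lambda$ as in Definition~\ref{def:poly}, and let $\gamma_j$ be the autocorrelation of $s_j+\Gamma_j$. Apply the Cauchy--Schwarz inequality to the exponential sums over finite parts of $\Lambda$ and pass to the vague limit. This gives $\widehat\gamma\le n\sum_j\widehat{\gamma_j}$. Now (D0) follows from \eqref{eq:diff}. Condition (D1) follows from Lemma~\ref{lem:pp}, since $\widehat{1_{W_j}}\in L^2(\RR^m)$. Condition (D2) follows from Lemma~\ref{lem:pp} and Lemma~\ref{lem:poly}.

\smallskip

\noindent(ii)$\Longrightarrow$(i): By Proposition~\ref{prop:hull}, the hull of $\Lambda$ contains a polytopal model set $\Gamma=\bigcup_j(s_j+\Gamma_j)$ with windows $W_j$. By minimality there are $x_i\in\RR^d$ such that $x_i+\Gamma\to\Lambda$. After passing to a subsequence, each $x_i+\Gamma_j$ converges to some $\Gamma_j'$, and $(-x_i,0)+\cL$ converges to some $(s,t)+\cL$. By \cite[Lem.~4.1]{RS}, we then have $\Lambda_{t+W_j^\circ}\subseteq s+\Gamma_j'\subseteq\Lambda_{t+W_j}$ for all $j$. Thus $\Lambda=\bigcup_j\bigl((s_j-s)+(s+\Gamma_j')\bigr)$ is a polytopal model set.
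\end{proof}

\section{Homometric polytopal windows}\label{sec:finite}

Theorem~\ref{thm:window} confines the homometric partners of a polytopal window to a finite-dimensional family. It remains to exclude deformations within that family. As is customary in phase retrieval \cite{Ro}, we use the zeros of the Laplace transform.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
``(a)'' Choose the $v_i$ as in Lemma~\ref{lem:poly}, and put $N=\lfloor Q(W)/c\rfloor$. Let $W'$ satisfy $g_{W'}=g_W$. Then $|\widehat{1_{W'}}|=|\widehat{1_W}|$, and hence $Q(W')=Q(W)$ by Plancherel's theorem. As $g_W$ has compact support, a translate of $W'$ lies, up to a null set, in a cube $K$ that depends only on $W$. By Theorem~\ref{thm:window}, this translate is the intersection of $K$ with a Boolean combination of the half-spaces bounded by the hyperplanes $y_i+E$, for some $Y=(y_1,\dots,y_N)\in\RR^{mN}$. There are only finitely many Boolean expressions. Fix one of them, and call the resulting set $W(Y)$.

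The volume of a polytope with prescribed facet normals is a piecewise polynomial function of the positions of its facets, with finitely many polyhedral pieces. Hence $(Y,u)\mapsto g_{W(Y)}(u)$ is semi-algebraic. By the Tarski--Seidenberg theorem, the set $\{Y:g_{W(Y)}=g_W\}$ is semi-algebraic. It thus has finitely many path components \cite[Ch.~2]{BCR}. It suffices to show that $W(Y)$ and $W(Y')$ are translates, up to a null set, if $Y$ and $Y'$ lie in the same component.

Fix $\theta\in\RR^m$ and consider $h_Y(z)=\int_{W(Y)}e^{z\theta\cdot y}\dd y$. This is an entire function of exponential type, and it depends continuously on $Y$, locally uniformly in $z$. The product $h_Y(z)h_Y(-z)=\int g_W(u)e^{z\theta\cdot u}\dd u$ does not depend on $Y$ and does not vanish identically. Thus the zeros of $h_Y$ lie in a fixed discrete set. By the argument principle, their multiplicities are constant along a path from $Y$ to $Y'$. Hadamard's factorisation theorem gives $h_{Y'}(z)=e^{\alpha+\beta z}h_Y(z)$. Comparing values and derivatives at $z=0$ yields $e^\alpha=1$ and $\beta=\theta\cdot w$, where $w$ is the centroid of $W(Y')$ minus the centroid of $W(Y)$. As $\theta$ was arbitrary, $W(Y')$ and $w+W(Y)$ have the same Fourier transform. This proves (a).

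\smallskip

\noindent``(b)'' Let $\Gamma$ be repetitive and homometric to $\Lambda_W$. By Corollary~\ref{cor:dom}, $\Gamma$ is a polytopal model set, say with translation vectors $s_j$ and windows $W_j'$. Assume that there are at least two windows, and choose $x\in L$ such that the interiors of $W_1'$ and $x^\star+W_2'$ meet. Then the difference $s_1-s_2+x\notin L$ occurs in $\Gamma$ with positive density, which contradicts \eqref{eq:diff}. Thus there is a single window $W'$. By \eqref{eq:diff}, the continuous functions $g_{W'}$ and $g_W$ agree on the dense set $L^\star$, and the claim follows from (a).
\end{proof}

\section{A regular model set with an irregular homometric partner}\label{sec:counter}

Reflecting one summand of a direct sum does not change the covariogram, compare \cite{Ro,BG}. We will reflect infinitely many summands of an infinite direct sum. This can change the measure of the closure, because a set may have many differences but few sums, compare \cite{Ha}. We use the standard example $\{0,1,3\}$. It has six sums, whereas its differences represent all residues modulo $7$.

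Put $B_0=\{0,1\}$ and $M_0=2$. Assume that $B_{n-1}=\{b_0,\dots,b_{\kappa_n-1}\}$ has been defined, where $\kappa_n=\#B_{n-1}$. Choose $j_n$ such that $\kappa_n(6/7)^{j_n}\le4^{-n}$, and let $C_n$ be the set of integers in $[0,7^{j_n})$ whose digits in base $7$ lie in $\{0,1,3\}$. Define
\[
B_n=\kappa_nC_n+\{0,\dots,\kappa_n-1\} \ ,\qquad M_n=\kappa_n7^{j_n} \ ,\qquad p_n=2^{n+4}M_n \ ,\qquad q_n=p_1\cdots p_n \ ,
\]
and put $q_0=1$. Then $0\in B_n\subseteq[0,M_n)$ and $\#(B_n+B_n)\le2\kappa_n6^{j_n}$, while $C_n-C_n$ represents all residues modulo $7^{j_n}$. For $x\in\{0,\dots,p_n-1\}$ define
\[
\phi_n(x)=\begin{cases}-b_s&\text{if }x\ge2M_n\text{ and }x\in\kappa_nC_n+s+M_n\ZZ\text{ with }0\le s<\kappa_n \ ,\\ 0&\text{otherwise}\ .\end{cases}
\]
Put $\psi_n=\phi_n$ for odd $n$, and put $\psi_n(x)=-\phi_n(p_n-1-x)$ for even $n$.

Let $(\theta_n)$ be either $(\phi_n)$ or $(\psi_n)$. Let $x_1,x_2,\dots$ be independent random variables, where $x_i$ is uniformly distributed on $\{0,\dots,p_i-1\}$. Note that $|\theta_i|\le M_{i-1}-1$, and that $\theta_i(x_i)\ne0$ has probability at most $(3/7)^{j_i}\le4^{-i}$. For $n\ge0$ define
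\[
Y_n=q_n\sum_{i>n}\frac{x_i+p_i\theta_i(x_i)}{q_i} \ ,
\]
and let $K_n$ be the compact set of all possible values of $Y_n$. It is the support of the distribution of $Y_n$. We have
\begin{equation}\label{eq:rec}
Y_{n-1}=\theta_n(x_n)+\frac{x_n+Y_n}{p_n} \ .
\end{equation}
As $\sum_iM_i/p_i<1$, we also have $Y_n\in\theta_{n+1}(x_{n+1})+[-1,2]$. For $\theta=\phi$ all $\theta_i$ are non-positive, and then $Y_n\in[-M_n,1]$.

\begin{lemma}\label{lem:tile}
The random variable $Y_n$ is uniformly distributed on a Borel set $V_n\subseteq K_n$ of measure one. The integer translates of $V_n$ partition $\RR$ up to null sets, and $|V_n\cap[0,1]|\ge1-4^{-n}$. The covariogram of $V_0$ is the same for $\theta=\phi$ and for $\theta=\psi$.
\end{lemma}

\begin{proof}
The number $u=q_n\sum_{i>n}x_i/q_i$ is uniformly distributed on $[0,1]$. Restrict to those irrational $u$ for which $\theta_i(x_i)=0$ for all large $i$. They have full measure by the Borel--Cantelli lemma. On this set, $u\mapsto Y_n$ is a piecewise translation with countably many pieces, and it is the identity on a subset of measure at least $1-4^{-n}$.

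This map is injective modulo one. Indeed, if the images of $u$ and $u'$ differ by an integer, then $u-u'\in(q_n/q_N)\ZZ$ for some $N$. Thus the digits of $u$ and $u'$ agree beyond $N$. Assume that $i$ is the last index with $x_i\ne x_i'$. Multiplying the difference of the images by $q_i/q_n$ and reducing modulo $p_i$ gives $x_i=x_i'$, a contradiction. Hence the image $V_n$ has the first three properties.

For even $i$, the two digit sets $\{x+p_i\phi_i(x)\}$ and $\{x+p_i\psi_i(x)\}$ are exchanged by $z\mapsto p_i-1-z$. For odd $i$ they agree. By independence, the Fourier transforms of the two distributions of $Y_0$ have the same modulus, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:reg}
For $\theta=\psi$, the compact set $K_0$ agrees with $V_0$ up to a null set, and $|\partial K_0|=0$.
\end{lemma}

\begin{proof}
Let $n$ be odd. Then $\psi_{n+1}$ takes values in $B_n$, and hence $K_n\subseteq B_n+[-1,2]$. We decompose $K_{n-1}$ by \eqref{eq:rec} according to the value of $\psi_n(x_n)=\phi_n(x_n)$. The value zero contributes a subset of $p_n^{-1}[-1,p_n+M_n]$. For each of the fewer than $\kappa_n$ other values we have $x_n\in B_n+M_n\{0,\dots,p_n/M_n-1\}$. Such a value contributes a set of measure at most $3\,\#(B_n+B_n)/M_n\le6\,(6/7)^{j_n}$. As $K_0$ is a union of $q_{n-1}$ translates of $q_{n-1}^{-1}K_{n-1}$, we obtain
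\[
|K_0|\le|K_{n-1}|\le1+2^{-n-3}+6\cdot4^{-n} \ .
\]
Thus $|K_0|=1=|V_0|$. The set $K_0+\ZZ$ is closed and has full measure, and hence it equals $\RR$. Every boundary point of $K_0$ therefore lies in one of the null sets $K_0\cap(K_0+j)$, where $0\ne j\in\ZZ$.
\end{proof}

\begin{lemma}\label{lem:irreg}
For $\theta=\phi$ and $V=V_0$ the following hold.
\begin{itemize}
\item[(a)] $|K_0|\ge13/8$.
\item[(b)] Let $X=\{y:1_V(y+h_i)=e_i\text{ for }1\le i\le r\}$, where $h_i\in\RR$ and $e_i\in\{0,1\}$. If $J$ is an open interval such that $|X\cap J|>0$, then $X\cap J$ contains an interval up to a null set.
\end{itemize}
\end{lemma}

\begin{proof}
``(a)'' Let $G\subseteq(0,1)$ consist of all $u=\sum_ny_n/q_n$ with integer digits $2M_n\le y_n<p_n-M_n$. Then $|G|\ge1-3\sum_n2^{-n-4}=13/16$. Fix $u\in G$ and $\beta_0\in B_0$. Assume that $\beta_{n-1}=b_s\in B_{n-1}$ has been chosen. The set $\kappa_nC_n+s-B_n$ represents all residues modulo $M_n$, as $C_n-C_n$ represents all residues modulo $7^{j_n}$. Hence there is $\beta_n\in B_n$ such that $x_n=y_n+\beta_n$ lies in $\kappa_nC_n+s+M_n\ZZ$. We have $2M_n\le x_n<p_n$, and thus $\phi_n(x_n)=-\beta_{n-1}$. For these digits,
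\[
Y_0=\sum_{n\ge1}\Bigl(\frac{y_n}{q_n}+\frac{\beta_n}{q_n}-\frac{\beta_{n-1}}{q_{n-1}}\Bigr)=u-\beta_0 \ .
\]
Therefore $K_0$ contains the disjoint sets $G$ and $G-1$.

\smallskip

\noindent``(b)'' Up to a null set we have $V=q_n^{-1}(Z_n+V_n)$ for some finite set $Z_n\subseteq\ZZ$. Put $U_n=q_n^{-1}(Z_n+[0,1))$. By Lemma~\ref{lem:tile}, we have $1_V(y)=1_{U_n}(y)$ for almost every $y$ such that the fractional part of $q_ny$ lies in $V_n$. The remaining $y$ form a set of period $1/q_n$ and of density at most $4^{-n}$.

Moreover, $V_n$ contains $(0,\delta_n)$ up to a null set, where $\delta_n=M_{n+1}/p_{n+1}=2^{-n-5}$. To see this, use \eqref{eq:rec} and $Y_{n+1}\in[-M_{n+1},1]$. If $x_{n+1}\ge2M_{n+1}$, then $Y_n\in[\delta_n,1]+\ZZ$. Otherwise $Y_n\in[-\delta_n,2\delta_n]$. Thus $V_n$ does not meet $(0,\delta_n)+j$ for any integer $j\ne0$, and the assertion follows as $V_n+\ZZ$ has full measure.

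Fix an index $i_0$. We will find an open interval $J'\subseteq J$ such that $|X\cap J'|>0$ and such that $1_V(\cdot+h_{i_0})=e_{i_0}$ almost everywhere on $J'$. Doing so successively for all indices proves (b). Let $y_0\in J$ be a density point of $X$. For large $n$, the interval $y_0+q_n^{-1}[-3,3]$ lies in $J$, and $X$ fills it up to measure $1/(2q_n)$. Each function $1_{U_n}(\cdot+h_i)$ is constant on the cells of a grid of mesh $1/q_n$, and it agrees with $1_V(\cdot+h_i)$ on each cell up to measure $4^{-n}/q_n$. Hence $1_{U_n}(\cdot+h_i)=e_i$ on $y_0+q_n^{-1}[-2,2]$, for all $i$. Within this interval choose $J'$ of length $\delta_n/q_n$, such that the fractional part of $q_n(y+h_{i_0})$ lies in $(0,\delta_n)$ for $y\in J'$. Then $1_V(\cdot+h_{i_0})=e_{i_0}$ almost everywhere on $J'$, and $|J'\setminus X|\le r4^{-n}/q_n<|J'|$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
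Let $W$ be the set $K_0$ for $\theta=\psi$. By Lemma~\ref{lem:reg}, $\Lambda=\Lambda_W$ is a regular model set. Let $V$ and $K$ be the sets $V_0$ and $K_0$ for $\theta=\phi$, and consider $\Gamma_y=\Lambda_{V-y}$. For any bounded Borel set $X$ and almost every $y$, the set $\Lambda_{X-y}$ has density $\dens(\cL)\,|X|$ along centred cubes \cite{Mo}. Almost every $y$ has this property simultaneously for all finite unions and intersections of $L^\star$-translates of $V$. For such $y$, the autocorrelation of $\Gamma_y$ is given by \eqref{eq:diff} with $g_V=g_W$. This proves (a).

\smallskip

\noindent{\it Step 1: We show that $\Gamma_y$ is a repetitive Meyer set for almost every $y\in(0,1)$.} For $y\in(0,1)$, the patch $\Gamma_y\cap[-n,n]^d$ is determined by finitely many of the values $1_V(y+x^\star)$. By Lemma~\ref{lem:irreg}~(b), each level set of $y\mapsto\Gamma_y\cap[-n,n]^d$ is a null set or contains an interval up to a null set. For almost every $y$, the set $y+L^\star$ avoids these countably many null sets. For every $n$, there is then an interval $J$ such that $\Gamma_y-x=\Gamma_{y+x^\star}$ agrees with $\Gamma_y$ on $[-n,n]^d$ for all $x$ in the relatively dense set $\Lambda_{J-y}$. Being non-empty, $\Gamma_y$ is thus relatively dense. As it is contained in a model set, it is a repetitive Meyer set. Fix $y$ with all the above properties, and put $\Gamma=\Gamma_y$.

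\smallskip

\noindent{\it Step 2: We prove {\rm(b)}.} Assume that $\Gamma$ agrees up to density zero with a regular model set $\Lambda'_{W'}$ from some cut-and-project scheme $(\RR^d,H,\cL')$. Choose a compact zero neighbourhood $U\subseteq H$ such that $m_H(\overline{W'}-U)<\frac32\,m_H(W')$, where $m_H$ is a Haar measure. The set $P=\Lambda'_U$ is relatively dense and contains $0$. The projection set of a compact window has upper density at most $\dens(\cL')$ times the measure of the window, with equality for regular windows \cite[Prop.~3.4]{HR}. Hence $\Gamma-P'$ has upper density at most $\frac32\dens(\Gamma)$, for every finite $P'\subseteq P$.

The choice $P'=\{0,x\}$ shows that $\Gamma$ meets $\Gamma-x$ for every $x\in P$. Thus $P\subseteq\Gamma-\Gamma\subseteq L$, and $P^\star$ is bounded. By our choice of $y$, the density of $\Gamma-P'$ equals $\dens(\Gamma)\,|V-P'^\star|$. We conclude that
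\begin{equation}\label{eq:contra}
|V-P^\star|\le3/2 \ .
\end{equation}
Every $x\in\Lambda_{[0,1]}$ lies within bounded distance of some $x'\in P$. The differences $x-x'$ are bounded in both direct and internal space, and hence they range over a finite set. Thus finitely many translates of $\overline{P^\star}$ cover $[0,1]$, and $\overline{P^\star}$ contains an open interval $J$. By continuity of translation in $L^1(\RR)$, the set $V-P^\star$ contains $V-h$ up to a null set, for every $h\in J$. By Fubini's theorem, it contains almost every $z$ such that $|V\cap(z+J)|>0$. Fix $h\in J$. As $K$ is the support of $1_V$, every $z\in K-h$ has the latter property. Lemma~\ref{lem:irreg}~(a) now gives $|V-P^\star|\ge13/8$, which contradicts \eqref{eq:contra}.
\end{proof}

\end{document}
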